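\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\tlow}{\underline{\vartheta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\elm}{\mathbb{E}}
\newcommand{\vism}{\mathbb{V}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\HD}{H^2_{\mathrm{Dir}}}
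\newcommand{\pc}[1]{\overline{#1}_\tau}
\newcommand{\tb}{\overline{t}_\tau}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short existence proof for entropic solutions]
{A short existence proof for ``entropic'' solutions to a PDE system
for phase transitions and damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rocca and Rossi proved the global existence of ``entropic'' solutions to a
thermodynamically consistent model for phase transitions and damage in
thermoviscoelasticity. We give a short proof of their two main theorems, which
cover the irreversible and the reversible evolution. The proof uses a time
discretization in which the coupling terms contain the temperature of the
previous step, truncated at a level tied to the step size. The three equations
then decouple, while the energy inequality and the strict positivity of the
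temperature are retained. A single convex inequality identifies the limit flow
rule and gives strong convergence of the dissipation. As a by-product, the
solutions conserve the total energy and satisfy the heat equation in weak form,
in the irreversible case too, and with no upper bound on the growth exponent of
the heat conductivity.
\end{abstract}

\maketitle

\noindent\textbf{AMS (MOS) subject classification:} 35D30, 35Q74, 74A45, 74F05, 82B26.

\section{\bf Introduction}

This paper is concerned with the system
\begin{align}
&\teta_t+\chi_t\teta+\rho\teta\dive\uu_t-\dive(\K(\teta)\nabla\teta)
 =g+a(\chi)\vism\eps(\uu_t):\eps(\uu_t)+|\chi_t|^2, \label{heat}\\
&\uu_{tt}-\dive\big(a(\chi)\vism\eps(\uu_t)+b(\chi)\elm\eps(\uu)\big)
 +\rho\nabla\teta=\ff, \label{mom}\\
&\chi_t+\mu\,\partial I_{(-\infty,0]}(\chi_t)
 -\dive(|\nabla\chi|^{p-2}\nabla\chi)+W'(\chi)
 \ni-\tfrac12 b'(\chi)\elm\eps(\uu):\eps(\uu)+\teta \label{flow}
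\end{align}
in $Q=\Omega\times(0,T)$, where $\Omega\subset\R^d$, $d\in\{2,3\}$ and $p>d$.
On $\Sigma=\partial\Omega\times(0,T)$ we impose
\begin{equation}\label{bc}
\K(\teta)\nabla\teta\cdot n=h,\qquad \uu=0,\qquad \partial_n\chi=0 .
\end{equation}
The unknowns are the absolute temperature $\teta$, the displacement $\uu$, with
linearized strain $\eps(\uu)$, and a phase or damage variable $\chi$. The
potential $W$ may be nonsmooth. The evolution of $\chi$ is reversible for
$\mu=0$ and subject to $\chi_t\le0$ for $\mu=1$. The model belongs to
\textsc{Fr\'emond}'s theory \cite{Fre}. Its global solvability for large data
was established by \textsc{Rocca} and \textsc{Rossi}
\cite[Theorems 1 and 2]{RR}, and our purpose is to prove these two theorems by
simpler means.

\head{Mathematical difficulties.}
The dissipation on the right-hand side of \eqref{heat} is quadratic in the
rates, so weak convergence of the rates does not identify its limit. For
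$\mu=1$ no estimate on $\nabla\chi_t$ is available, so \eqref{flow} cannot
simply be tested by $\chi_t$. Moreover, an approximation has to preserve both
the cancellation of the coupling terms in the energy balance and the positivity
of $\teta$.

\head{The ``entropic'' formulation and earlier work.}
In \cite{RR}, following \cite{FPR}, equation \eqref{heat} is replaced by an
entropy inequality and a total energy inequality. For $\mu=1$, following
\cite{HK}, the inclusion \eqref{flow} is replaced by a one-sided variational
inequality and an energy-dissipation inequality. Solutions are obtained from a
fully implicit time discretization. Each time step is solved by truncating,
adding higher order terms, applying the theory of pseudo-monotone operators, and
passing to the limit twice. Compactness of the temperatures comes from a weak
$\mathrm{BV}$ estimate for $\log\teta$ and a theorem proved with Young measures
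in Banach spaces. The limit in the irreversible flow rule uses the approximation
of test functions from \cite{HK} and the strong convergence of $\nabla\chi$.

Later constructions for related models \cite{HKRR,LRTT,Ro17,Ro18} keep an
implicit coupling between the heat and momentum equations; as explained in
\cite[Remark 3.2]{Ro18}, it serves to prove positivity. Staggered schemes are
well known in thermomechanics, see \cite{RT,MR20,BFK}. However, Mielke and
Roub\'\i\v cek \cite[Section 4]{MR20} point out for their model that an explicit
temperature in the coupling term would simplify the energy balance at the cost
of the positivity argument.

\head{The present proof.}
There are three ingredients.

(1) \emph{An explicit coupling that preserves positivity.} With time step
$\tau$, we use $\Theta^k=\min\{\teta^{k-1},\tau^{-1/2}\}$ in the coupling terms
of all three equations. These terms cancel exactly in the energy balance. Once
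the dissipation is taken into account, they remove at most a fraction
$O(\tau^{1/2})$ of the temperature in one step, and a comparison with constants
gives a uniform positive lower bound. A time step consists of two convex
minimizations and one linear problem, solved one after the other, and $\tau$ is
the only parameter of the scheme. This is the main new point.

(2) \emph{Compactness of $\teta$ itself.} As in \cite{FPR,RR}, we test the heat
equation by $\teta^{\alpha-1}$. An interpolation in the style of \cite{BG} then
makes the heat flux equi-integrable, whatever the growth exponent $\kappa>1$ of
$\K$. Hence the Aubin--Lions--Simon theorem applies directly to $\teta$. That an
upper bound on $\kappa$ can be avoided was shown in \cite{BCR} for a model of
adhesive contact.

(3) \emph{One convex inequality for the flow rule.} For both values of $\mu$ we
pass to the limit in inequality \eqref{VI} below, which needs only lower
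semicontinuity of the gradient term. The required formulations of \eqref{flow}
and the energy-dissipation \emph{equality} follow by choosing competitors in it.
Here we adapt known devices. The recovery sequence is that of \cite{MR06}.
Deriving a lower energy estimate from one-sided minimality is classical for
rate-independent processes \cite{DFT}, and energy identities for unidirectional
gradient flows are proved in \cite{NK}. Deducing strong convergence of the
dissipation from an energy equality is the method of \cite{Rou,LRTT}.

The comparison with a solution of an ordinary differential equation and the
test function in the $H^2$-estimate for $\uu$ also come from \cite{RR}, but no
result of that paper is used. Our conclusions are somewhat stronger than those
of \cite[Theorems 1 and 2]{RR}, see Remark \ref{r:compare}. The variant with
$p=2$ and a weaker notion of solution \cite[Section 6]{RR} is not considered.

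\head{Plan of the paper.}
Section \ref{s:setup} contains the hypotheses and the two theorems. The scheme
and its estimates are in Section \ref{s:discr}, and the limit
$\tau\downarrow0$ is taken in Section \ref{s:limit}.

\section{\bf Setup and results}\label{s:setup}

\subsection{Preliminaries}

\begin{notation}
Function spaces are over $\Omega$ unless another set is shown, and we do not
indicate the target space. The scalar product and norm of $L^2$ are
$(\cdot,\cdot)$ and $\|\cdot\|$. We put $\HD=H^2\cap H^1_0$ and
\[
e(\uu)=\tfrac12\elm\eps(\uu):\eps(\uu),\qquad L\uu=-\dive(\elm\eps(\uu)),\qquad
\langle A_pz,\psi\rangle=\io|\nabla z|^{p-2}\nabla z\cdot\nabla\psi
\quad(z,\psi\in W^{1,p}).
\]
We write $[F]_s^t=F(t)-F(s)$. Positive constants $c,C$ never depend on the time
step or on the time index.
\end{notation}

Besides textbook facts on Sobolev spaces and convex functions, we use the
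following three results. In them $\Omega$, $\elm$ and $p$ are as in Hypothesis
(0) below.

\head{(R1) Linear elasticity}(see \cite{Nec}, \cite[Chapter 6]{MH}).
Korn's inequality $\io e(\vv)\ge c\|\vv\|_{H^1}^2$ holds on $H^1_0$, and
$L:\HD\to L^2$ is an isomorphism.

\head{(R2) Compactness}(see \cite[Lemma 8, Corollary 4, Theorem 5]{Sim}).
Let $X\Subset B\subset Y$ be Banach spaces.
\begin{itemize}
\item[(a)] For each $\varrho>0$ there is $C_\varrho$ with
$\|w\|_B\le\varrho\|w\|_X+C_\varrho\|w\|_Y$ on $X$.
\item[(b)] Bounded subsets of $L^\infty(0,T;X)\cap H^1(0,T;Y)$ are relatively
compact in $C([0,T];B)$.
\item[(c)] A bounded subset of $L^1(0,T;X)$ on which
$\|w(\cdot+s)-w\|_{L^1(0,T-s;Y)}\to0$ uniformly as $s\downarrow0$ is relatively
compact in $L^1(0,T;B)$.
\end{itemize}

\head{(R3) Regularity for the $p$-Laplacian}(see \cite[Theorem 2]{Sav} and the
remark there on Neumann conditions). If $z\in W^{1,p}$, $A_pz\in L^2$ and
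$0<\sigma<1/p$, then
$\|z\|_{W^{1+\sigma,p}}\le C_\sigma(\|z\|_{W^{1,p}}+\|A_pz\|^{1/(p-1)})$.
As in \cite{RR}, this yields the fractional regularity in Theorem \ref{t:rev}.
We use it for nothing else.

\medskip
We also note that $H^2\Subset W^{1,\bar p}$ for $\bar p=2p/(p-2)$, because
$p>d$, and that for $w\in W^{1,p}$, $\vv\in\HD$,
\begin{equation}\label{product}
-\dive(w\,\elm\eps(\vv))=wL\vv-\elm\eps(\vv)\nabla w,\qquad
\|\elm\eps(\vv)\nabla w\|\le C\|\nabla w\|_{L^p}\|\vv\|_{W^{1,\bar p}} .
\end{equation}

\subsection{Assumptions}
The hypotheses are those of \cite{RR}, except that less is asked of $g$ and $h$.

\head{Hypothesis (0).} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded
connected open set of class $C^2$, $p>d$, and $\rho\in\R$. The tensor
$\elm=(e_{ijkl})\in C^1(\overline\Omega)$ satisfies $e_{ijkl}=e_{jikl}=e_{klij}$
and is uniformly positive definite on symmetric matrices, and
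$\vism=\omega\elm$ with a constant $\omega>0$.

\head{Hypothesis (I).} $\K$ is continuous on $[0,\infty)$, and
$c_0(1+r^\kappa)\le\K(r)\le c_1(1+r^\kappa)$ with $c_0,c_1>0$, $\kappa>1$.

\head{Hypothesis (II).} $a\in C^1(\R)$, $b\in C^2(\R)$, $a,b\ge c_2>0$, and $b$
is convex.

\head{Hypothesis (III).} $W=\widehat\beta+\widehat\gamma$ is bounded below.
Here $\widehat\beta:\R\to(-\infty,\infty]$ is proper, convex and lower
semicontinuous, and $\widehat\gamma\in C^2(\R)$ satisfies
$\widehat\gamma''\ge-\lambda$ with $\lambda>0$. We set
$\beta=\partial\widehat\beta$ and $\gamma=\widehat\gamma'$.

\head{Hypothesis (IV)}(only for $\mu=1$). $\widehat\beta=I_{[0,\infty)}$.

\head{Problem and Cauchy data.} We assume
\begin{equation}\label{data}
\begin{gathered}
\ff\in L^2(Q),\qquad 0\le g\in L^1(Q),\qquad 0\le h\in L^1(\Sigma),\\
\teta_0\in L^1,\quad \teta_0\ge\teta_*>0,\qquad \uu_0\in\HD,\quad
\vv_0\in H^1_0,\qquad \chi_0\in W^{1,p},\quad \widehat\beta(\chi_0)\in L^1,
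\end{gathered}
\end{equation}
where $\teta_*$ is a constant. The relevant energies are
\[
\Phi(z)=\io\Big(\frac1p|\nabla z|^p+\widehat\beta(z)\Big),\qquad
P(\uu,z)=\Phi(z)+\io\big(\widehat\gamma(z)+b(z)e(\uu)\big).
\]
Extended by $+\infty$ outside $W^{1,p}$, the functional $\Phi$ is convex and
lower semicontinuous on $L^2$.

\subsection{Global existence for the irreversible system}
For a triple $(\teta,\uu,\chi)$ we abbreviate
\begin{gather*}
R=a(\chi)\vism\eps(\uu_t):\eps(\uu_t)+|\chi_t|^2,\qquad
D=\chi_t+\rho\dive\uu_t,\qquad S=g+R-\teta D,\\
G=\gamma(\chi)+b'(\chi)e(\uu)-\teta,\qquad \eta=\log\teta+\chi,\qquad
\mathscr E=\io\teta+\tfrac12\|\uu_t\|^2+P(\uu,\chi).
\end{gather*}
Thus $R$ is the dissipation rate, $\eta$ the entropy, $\mathscr E$ the total
energy, and \eqref{heat} reads $\teta_t-\dive(\K(\teta)\nabla\teta)=S$.

\begin{definition}[Entropic solutions, $\mu=1$; {\cite[Section 2.3]{RR}}]
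\label{d:irr}
An \emph{entropic solution} of \eqref{heat}--\eqref{bc} is a triple with
\begin{equation}\label{reg}
\begin{gathered}
\teta\in L^2(0,T;H^1)\cap L^\infty(0,T;L^1),\qquad \log\teta\in L^2(0,T;H^1),\\
\uu\in H^1(0,T;\HD)\cap W^{1,\infty}(0,T;H^1_0)\cap H^2(0,T;L^2),\\
\chi\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2)
\end{gathered}
\end{equation}
and $(\uu,\uu_t,\chi)(0)=(\uu_0,\vv_0,\chi_0)$ which has the following
properties.
\begin{itemize}
\item[(i)] For a.a.\ $t\in(0,T)$, for a.a.\ $s\in(0,t)$ and for $s=0$ (with
$\teta(0)=\teta_0$), the \emph{entropy inequality}
\begin{equation}\label{entropy}
\begin{aligned}
\Big[\io\eta\varphi\Big]_s^t\ge{}&
\int_s^t\!\!\io\big(\eta\varphi_t-\K(\teta)\nabla\log\teta\cdot\nabla\varphi\big)
+\int_s^t\!\!\ib\frac{h\varphi}{\teta}\\
&+\int_s^t\!\!\io\Big(\K(\teta)|\nabla\log\teta|^2+\frac{g+R}{\teta}
-\rho\dive\uu_t\Big)\varphi
\end{aligned}
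\end{equation}
holds for all $0\le\varphi\in C([0,T];W^{1,q})\cap H^1(0,T;L^{6/5})$, $q>d$, and
so does the \emph{total energy inequality}
\begin{equation}\label{total}
[\mathscr E]_s^t\le\int_s^t\!\!\io(g+\ff\cdot\uu_t)+\int_s^t\!\!\ib h .
\end{equation}
\item[(ii)] Equation \eqref{mom} holds a.e.\ in $Q$.
\item[(iii)] $\chi\ge0$ and $\chi_t\le0$ a.e.\ in $Q$. There is $\xi\in L^1(Q)$
such that, a.e.\ in $(0,T)$,
\begin{align}
\langle A_p\chi,\psi\rangle+\io(\chi_t+\xi+G)\psi&\ge0
&&\text{for all }\psi\in W^{1,p},\ \psi\le0,\label{onesided}\\
\io\xi(\psi-\chi)&\le0&&\text{for all }\psi\in W^{1,p},\ \psi\ge0.\label{xi}
\end{align}
For all $t\in(0,T]$, for a.a.\ $s\in(0,t)$ and for $s=0$, the
\emph{energy-dissipation inequality} holds:
\begin{equation}\label{edi}
\Big[\io\Big(\frac1p|\nabla\chi|^p+W(\chi)\Big)\Big]_s^t+\int_s^t\|\chi_t\|^2
\le\int_s^t\!\!\io\big(\teta-b'(\chi)e(\uu)\big)\chi_t .
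\end{equation}
\end{itemize}
\end{definition}

We call an entropic solution \emph{conservative} if, in addition,
\begin{gather}
\teta\in C_{\mathrm{weak}}([0,T];L^1)\cap W^{1,1}(0,T;(W^{1,\infty})^*),
\qquad\teta(0)=\teta_0,\label{regplus}\\
\langle\teta_t,\varphi\rangle+\io\K(\teta)\nabla\teta\cdot\nabla\varphi
=\io S\varphi+\ib h\varphi
\quad\text{for all }\varphi\in W^{1,\infty},\text{ a.e.\ in }(0,T),
\label{weakheat}
\end{gather}
and \eqref{total} is an equality for all $0\le s\le t\le T$.

\begin{maintheorem}[Existence, $\mu=1$]\label{t:irr}
Under Hypotheses {\rm(0)--(IV)} and \eqref{data}, the irreversible system has a
conservative entropic solution with $\teta\ge\tlow$ a.e.\ in $Q$, for a constant
$\tlow>0$, and with
\begin{equation}\label{xiformula}
\xi=-\mathbf 1_{\{\chi=0\}}\,G^+ .
\end{equation}
Moreover, \eqref{edi} is an equality for all $0\le s\le t\le T$.
\end{maintheorem}

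\subsection{Global existence for the reversible system}

\begin{definition}[Entropic solutions, $\mu=0$; {\cite[Section 2.4]{RR}}]
For $\mu=0$, condition (iii) of Definition \ref{d:irr} is replaced by the
existence of $\xi\in L^2(Q)$ such that
\begin{equation}\label{pointwise}
\chi_t+A_p\chi+\xi+G=0,\qquad\xi\in\beta(\chi)\qquad\text{a.e.\ in }Q.
\end{equation}
\end{definition}

\begin{maintheorem}[Existence, $\mu=0$]\label{t:rev}
Under Hypotheses {\rm(0)--(III)} and \eqref{data}, the reversible system has a
conservative entropic solution with $\teta\ge\tlow$ a.e.\ in $Q$, for a constant
$\tlow>0$, and with $\chi\in L^2(0,T;W^{1+\sigma,p})$ for all $0<\sigma<1/p$.
\end{maintheorem}

\begin{remark}[Comparison with \cite{RR}]\label{r:compare}
These statements contain Theorems 1 and 2 of \cite{RR}. Indeed, let $q>d$. Since
$|\log\teta|\le C+\teta$, we have
$\log\teta\in L^\infty(0,T;L^1)\subset L^\infty(0,T;(W^{1,q})^*)$. Since
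$W^{2,q}\subset W^{1,\infty}$, property \eqref{regplus} gives
$\teta\in W^{1,1}(0,T;(W^{2,q})^*)\subset\mathrm{BV}([0,T];(W^{2,q})^*)$.

In \cite{RR} the time regularity of $\teta$ requires a further Hypothesis (V),
namely $\kappa<5/3$ if $d=3$ and $\kappa<2$ if $d=2$. The weak heat equation and
the total energy equality are obtained there under (V) and for $\mu=0$. Neither
restriction is needed here. We have corrected two evident misprints in Theorem 2
of the arXiv version of \cite{RR}: the viscous dissipation in the weak heat
equation carries the factor $a(\chi)$, as in \eqref{heat}, and $h$ is integrated
over $(s,t)$ in the energy equality.
\end{remark}

\section{\bf Time discretization}\label{s:discr}

From now on $\mu\in\{0,1\}$, and the hypotheses of the corresponding theorem are
in force. Note that a condition $\mu(z-w)\le0$ means $z\le w$ if $\mu=1$ and is
void if $\mu=0$.

\subsection{Setup of the scheme}
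Since $a\ge c_2$ and $\vism$ is positive definite, Young's inequality gives a
constant $\Lambda>0$ such that, for all $r,s,z\in\R$ and all symmetric matrices
$A$,
\begin{equation}\label{young0}
|r(s+\rho\operatorname{tr}A)|\le\tfrac12\big(a(z)\vism A:A+s^2\big)+\Lambda r^2 .
\end{equation}
Let $\tau=T/N$ and $M=\tau^{-1/2}$, with $N\in\mathbb N$ so large that
\begin{equation}\label{small}
M\ge\teta_*,\qquad 2\Lambda\tau M\le1 .
\end{equation}
Put $I_k=((k-1)\tau,k\tau]$ and $\delta w^k=(w^k-w^{k-1})/\tau$. Let $\ff^k$,
$g^k$, $h^k$ be the means over $I_k$ of $\ff$, $\min\{g,M\}$, $\min\{h,M\}$.
Start from $\teta^0=\min\{\teta_0,M\}$ and
$(\uu^0,\vv^0,\chi^0)=(\uu_0,\vv_0,\chi_0)$. The coupling temperature is
\[
\Theta^1=0,\qquad \Theta^k=\min\{\teta^{k-1},M\}\quad(k\ge2).
\]
The first value is chosen separately only because $\teta^0$ need not belong to
$H^1$.

\begin{problem}\label{p:scheme}
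For $k=1,\dots,N$, carry out the following steps in the order given.
\begin{itemize}
\item[(A)] Let $\chi^k$ minimize
\[
J_k(z)=P(\uu^{k-1},z)-(\Theta^k,z)+\frac{1+\lambda\tau}{2\tau}\|z-\chi^{k-1}\|^2
\]
among all $z\in W^{1,p}$ with $\mu(z-\chi^{k-1})\le0$.
\item[(B)] Find $\vv^k\in\HD$ such that, with $\uu^k=\uu^{k-1}+\tau\vv^k$,
\begin{equation}\label{dmom}
\delta\vv^k-\dive\big(a(\chi^k)\vism\eps(\vv^k)+b(\chi^k)\elm\eps(\uu^k)\big)
+\rho\nabla\Theta^k=\ff^k .
\end{equation}
\item[(C)] Define
\[
R^k=a(\chi^k)\vism\eps(\vv^k):\eps(\vv^k)+|\delta\chi^k|^2,\quad
D^k=\delta\chi^k+\rho\dive\vv^k,\quad S^k=g^k+R^k-\Theta^kD^k,
\]
and find $\teta^k\in H^1$ with $\K(\teta^k)\nabla\teta^k\in L^2$ and
\begin{equation}\label{dheat}
(\delta\teta^k,\varphi)+(\K(\teta^k)\nabla\teta^k,\nabla\varphi)
=(S^k,\varphi)+\ib h^k\varphi\qquad\text{for all }\varphi\in H^1 .
\end{equation}
\end{itemize}
\end{problem}

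By \eqref{young0},
\begin{equation}\label{young}
|\Theta^kD^k|\le\tfrac12R^k+\Lambda(\Theta^k)^2,\qquad\text{hence}\qquad
S^k\ge-\Lambda(\Theta^k)^2 .
\end{equation}
We extend $\K$ by $\K(0)$ to negative arguments and set
$\widehat\K(r)=\int_0^r\K$. This is an increasing $C^1$-diffeomorphism of $\R$
with Lipschitz inverse.

\begin{lemma}[Existence and positivity]\label{l:exist}
Problem \ref{p:scheme} has a solution, and
$\teta^k\ge\tlow:=\teta_*\exp(-2\Lambda\teta_*T)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\nu_k=\teta_*(1-\Lambda\teta_*\tau)^k$. By \eqref{small} we have
$\Lambda\teta_*\tau\le\frac12$, so $\tlow\le\nu_k\le\teta_*$ for $k\le N$. We
show by induction that the $k$-th step can be carried out and that
$\teta^k\ge\nu_k$. Note that $\teta^0\ge\nu_0$, and that
$\Theta^k\in H^1\cap L^\infty$ by the induction hypothesis.

\head{Step 1: the internal variable.}
The admissible set is closed and convex and contains $\chi^{k-1}$, where $J_k$
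is finite. Since $W$ is bounded below and $b\ge0$, $J_k$ is coercive on
$W^{1,p}$. Since $W^{1,p}\Subset C(\overline\Omega)$, it is weakly lower
semicontinuous. So a minimizer exists.

\head{Step 2: the velocity.}
Put $w=\omega a(\chi^k)+\tau b(\chi^k)\in W^{1,p}$, so that $w\ge\omega c_2$.
Equation \eqref{dmom} prescribes the value of
$\tau^{-1}\vv^k-\dive(w\elm\eps(\vv^k))$ as a given function in $L^2$. By (R1)
and \eqref{product}, the operator $\vv\mapsto\tau^{-1}\vv-\dive(w\elm\eps(\vv))$
is a compact perturbation of the isomorphism $wL:\HD\to L^2$. Testing by $\vv$
shows that it is injective. By the Fredholm alternative it is onto.

\head{Step 3: the temperature.}
The function $F=\teta^{k-1}+\tau S^k$ belongs to $L^2$, because
$\eps(\vv^k)\in L^6$. The function $B(r)=\int_0^r\widehat\K^{-1}$ is convex,
superlinear, and of at most quadratic growth. As
$\|w\|_{H^1}\le C(\|\nabla w\|+\|w\|_{L^1})$, the convex functional
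\[
w\mapsto\io\Big(B(w)+\frac\tau2|\nabla w|^2-Fw\Big)-\tau\ib h^kw
\]
is coercive on $H^1$. Let $w$ be a minimizer and $\teta^k=\widehat\K^{-1}(w)$.
Then $\teta^k\in H^1$, $\K(\teta^k)\nabla\teta^k=\nabla w$, and the
Euler--Lagrange equation is \eqref{dheat}.

\head{Step 4: positivity.}
By \eqref{small}, the function $r\mapsto r-\Lambda\tau\min\{r,M\}^2$ is
nondecreasing on $[0,\infty)$. Hence \eqref{young} gives
\[
F\ge\teta^{k-1}-\Lambda\tau\min\{\teta^{k-1},M\}^2
\ge\nu_{k-1}-\Lambda\tau\nu_{k-1}^2\ge\nu_k .
\]
Test \eqref{dheat} by $\varphi=-(\nu_k-\teta^k)^+$. The diffusion term is
nonnegative and the boundary term is nonpositive. Therefore
$\|\varphi\|^2=(\teta^k-\nu_k,\varphi)\le(\teta^k-F,\varphi)\le0$, that is,
$\teta^k\ge\nu_k$.
\end{proof}

\subsection{Discrete variational and energy inequalities}
Set
\[
G^k=\gamma(\chi^k)+b'(\chi^k)e(\uu^{k-1})-\Theta^k,\quad
\zeta^k=(1+\lambda\tau)\delta\chi^k+G^k,\quad
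E^k=\tfrac12\|\vv^k\|^2+P(\uu^k,\chi^k).
\]

\begin{lemma}
For $k=1,\dots,N$ we have
\begin{gather}
\Phi(z)-\Phi(\chi^k)+(\zeta^k,z-\chi^k)\ge0
\quad\text{for all }z\in W^{1,p}\text{ with }\mu(z-\chi^{k-1})\le0,\label{dVI}\\
\delta E^k+\io R^k\le(\Theta^k,D^k)+(\ff^k,\vv^k).\label{dmech}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{dVI}, compare $\chi^k$ with $\chi^k+s(z-\chi^k)$ in (A), use the
convexity of $\Phi$, divide by $s$ and let $s\downarrow0$.

By Hypotheses (II) and (III), $J_k-\frac1{2\tau}\|\cdot\|^2$ is convex.
Minimality therefore gives
$J_k(\chi^k)+\frac1{2\tau}\|\chi^k-\chi^{k-1}\|^2\le J_k(\chi^{k-1})$, whence
\[
P(\uu^{k-1},\chi^k)+\tau\|\delta\chi^k\|^2
\le P(\uu^{k-1},\chi^{k-1})+\tau(\Theta^k,\delta\chi^k).
\]
Testing \eqref{dmom} by $\tau\vv^k$ and using the convexity of $\|\cdot\|^2$ and
of $e$, we get
\[
E^k+\tau\io a(\chi^k)\vism\eps(\vv^k):\eps(\vv^k)
\le\tfrac12\|\vv^{k-1}\|^2+P(\uu^{k-1},\chi^k)
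+\tau(\Theta^k,\rho\dive\vv^k)+\tau(\ff^k,\vv^k).
\]
The sum of these two inequalities is \eqref{dmech}.
\end{proof}

\subsection{A priori estimates}

\begin{notation}
For a sequence $(w^k)$, let $\pc w$ equal $w^k$ on $I_k$, with $\pc w(0)=w^0$,
and let $w_\tau$ be the piecewise affine function with $w_\tau(k\tau)=w^k$. Thus
$\pc w(t)=w_\tau(\tb)$, where $\tb=\tau\lceil t/\tau\rceil$, and
$\partial_t\uu_\tau=\pc\vv$. Since $\kappa>1$, we can fix
\[
\alpha\in(\tfrac23,1)\qquad\text{such that}\qquad m:=\tfrac12(\kappa+\alpha)\ge1 .
\]
\end{notation}

\begin{proposition}\label{p:est}
For all sufficiently small $\tau$,
\begin{gather}
\max_k\big(\|\teta^k\|_{L^1}+\|\chi^k\|_{W^{1,p}}+|\Phi(\chi^k)|
+\|\uu^k\|_{H^2}+\|\vv^k\|_{H^1}\big)\le C,\label{e1}\\
\|\pc\teta\|_{L^2(0,T;H^1)}+\|\pc\teta^{\,m}\|_{L^2(0,T;H^1)}
+\|\pc\teta\|_{L^{2m+2/3}(Q)}\le C,\label{e2}\\
\textstyle\sum_k\|\teta^k-\teta^{k-1}\|_{(W^{1,\infty})^*}\le C,\label{e3}\\
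\|\partial_t\chi_\tau\|_{L^2(Q)}+\|\partial_t\vv_\tau\|_{L^2(Q)}
+\|\pc\vv\|_{L^2(0,T;H^2)}\le C.\label{e4}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{First estimate: the energy.}
Add \eqref{dheat} with $\varphi=1$ to \eqref{dmech}. The terms with $R^k$ and
$D^k$ cancel, leaving
\[
\delta\Big(E^k+\io\teta^k\Big)\le\io g^k+\ib h^k+(\ff^k,\vv^k).
\]
Multiply by $\tau$ and sum. Since $\teta^k>0$, $W$ is bounded below, and
$\tau\sum_k|(\ff^k,\vv^k)|\le C\max_k\|\vv^k\|$, we obtain
\begin{equation}\label{first}
\max_k\Big(|E^k|+\|\teta^k\|_{L^1}+\|\vv^k\|+\|\nabla\chi^k\|_{L^p}
+\Big|\io W(\chi^k)\Big|\Big)\le C .
\end{equation}

\head{Second estimate: the temperature gradient.}
The function $y^k=(\teta^k)^m$ belongs to $H^1$, being a Lipschitz function of
$\widehat\K(\teta^k)$. From $\teta^k\ge\tlow$, $m\ge1$ and Hypothesis (I),
\[
c|\nabla\teta^k|^2\le|\nabla y^k|^2
\le C\,\K(\teta^k)(\teta^k)^{\alpha-2}|\nabla\teta^k|^2 .
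\]
Test \eqref{dheat} by $(\teta^k)^{\alpha-1}\in H^1$. The concavity of
$r\mapsto r^\alpha$, inequality \eqref{young} and $h^k\ge0$ give
\[
(1-\alpha)\io\K(\teta^k)(\teta^k)^{\alpha-2}|\nabla\teta^k|^2
\le\frac1\alpha\,\delta\!\io(\teta^k)^\alpha
+\Lambda\tlow^{\alpha-1}\|\Theta^k\|^2 .
\]
Multiply by $\tau$ and sum. We have $\io(\teta^N)^\alpha\le C$ by \eqref{first},
and $\|\pc\Theta\|_{L^2(Q)}\le\|\pc\teta\|_{L^2(Q)}$. Using (R2a) for
$H^1\Subset L^2\subset L^1$ and again \eqref{first}, we find for every
$\varrho>0$
\[
\|\pc\teta\|^2_{L^2(0,T;H^1)}+\|\nabla\pc y\|_{L^2(Q)}^2
\le C+C\|\pc\teta\|_{L^2(Q)}^2
\le C_\varrho+\varrho\|\pc\teta\|^2_{L^2(0,T;H^1)} .
\]
With $\varrho=\frac12$, the left-hand side is bounded.

\head{Third estimate: the heat flux.}
By \eqref{first} and Chebyshev's inequality, $y^k\le C$ on a set of measure at
least $|\Omega|/2$. Poincar\'e's inequality then yields
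$\|y^k\|_{H^1}\le C(1+\|\nabla y^k\|)$. By H\"older's inequality,
\[
\io(\teta^k)^{2m+2/3}\le\|y^k\|_{L^6}^2\|\teta^k\|_{L^1}^{2/3}
\le C\|y^k\|_{H^1}^2 .
\]
This proves \eqref{e2}. Moreover, since $\alpha>\frac23$,
\begin{equation}\label{flux}
\K(\teta^k)|\nabla\teta^k|\le C(\teta^k)^{\kappa+1-m}|\nabla y^k|,\qquad
2(\kappa+1-m)=\kappa+2-\alpha<2m+\tfrac23 .
\end{equation}
In particular, $\K(\pc\teta)\nabla\pc\teta$ is bounded in $L^1(Q)$.

\head{Fourth estimate: the dissipation.}
Summing \eqref{dmech} and using \eqref{young} and \eqref{first}, we get
\[
\tfrac12\|\pc R\|_{L^1(Q)}\le C+\Lambda\|\pc\Theta\|^2_{L^2(Q)}\le C .
\]
So $\partial_t\chi_\tau$ is bounded in $L^2(Q)$, and $\max_k\|\chi^k\|\le C$.
With \eqref{first}, this bounds $\chi^k$ in $W^{1,p}\subset L^\infty$, and then
also $\Phi(\chi^k)$. By \eqref{young}, $\pc S$ is bounded in $L^1(Q)$, and
\eqref{e3} follows from \eqref{dheat}.

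\head{Fifth estimate: the displacement.}
By \eqref{product}, equation \eqref{dmom} reads
\begin{equation}\label{nondiv}
\delta\vv^k+\omega a(\chi^k)L\vv^k
=\ff^k-\rho\nabla\Theta^k+\dive(b(\chi^k)\elm\eps(\uu^k))
+\omega\elm\eps(\vv^k)\nabla a(\chi^k).
\end{equation}
The functions $a(\chi^k)$ and $b(\chi^k)$ are bounded in $W^{1,p}$. By
\eqref{product}, (R2a) and \eqref{first}, the $L^2$-norm of the right-hand side
is at most
\[
\|\ff^k\|+C\|\nabla\Theta^k\|+C\|\uu^k\|_{H^2}+\varrho\|\vv^k\|_{H^2}+C_\varrho .
\]
Test \eqref{nondiv} by $L\vv^k$ and note that
$(\delta\vv^k,L\vv^k)\ge\delta\io e(\vv^k)$. For $\varrho$ small, (R1) gives
\[
\delta\!\io e(\vv^k)+c\|\vv^k\|_{H^2}^2
\le C\big(1+\|\ff^k\|^2+\|\nabla\Theta^k\|^2+\|\uu^k\|_{H^2}^2\big).
\]
Let $Y_n=\tau\sum_{k=1}^n\|\vv^k\|_{H^2}^2$. Then
$\|\uu^k\|_{H^2}^2\le C(1+Y_k)$. Also
$\|\nabla\pc\Theta\|_{L^2(Q)}\le\|\nabla\pc\teta\|_{L^2(Q)}\le C$. Hence
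$\io e(\vv^n)+cY_n\le C+C\tau\sum_{k=1}^nY_k$. For small $\tau$, the discrete
Gronwall lemma and Korn's inequality bound $Y_N$, $\|\vv^n\|_{H^1}$ and
$\|\uu^n\|_{H^2}$. Finally, \eqref{nondiv} bounds $\partial_t\vv_\tau$ in
$L^2(Q)$.
\end{proof}

\section{\bf Passage to the limit}\label{s:limit}

We let $\tau\downarrow0$ and do not relabel subsequences. Since $M\to\infty$, we
have $\pc\ff\to\ff$ in $L^2(Q)$, $\pc g\to g$ in $L^1(Q)$, $\pc h\to h$ in
$L^1(\Sigma)$, and $\teta^0\to\teta_0$ in $L^1$.

\begin{lemma}[Compactness, $\mu\in\{0,1\}$]\label{l:comp}
There is a triple $(\teta,\uu,\chi)$ with \eqref{reg},
$(\uu,\uu_t,\chi)(0)=(\uu_0,\vv_0,\chi_0)$, $\teta\ge\tlow$ and
$\teta^m\in L^2(0,T;H^1)$ such that, along a subsequence,
\begin{gather}
\uu_\tau\to\uu\text{ in }C([0,T];W^{1,4}),\quad
\pc\vv\to\uu_t\text{ in }L^2(0,T;H^1),\quad
\partial_t\vv_\tau\weakto\uu_{tt}\text{ in }L^2(Q),\label{cu}\\
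\pc\chi\to\chi\text{ uniformly in }\overline Q,\qquad
\partial_t\chi_\tau\weakto\chi_t\text{ in }L^2(Q),\label{cchi}\\
\pc\teta\to\teta\text{ in }L^2(Q),\text{ in }L^2(\Sigma),
\text{ and a.e.\ in }Q\text{ and on }\Sigma,\label{cteta}\\
\pc\Theta\to\teta,\qquad\pc G\to G,\qquad
\pc\zeta\weakto\zeta:=\chi_t+G\qquad\text{in }L^2(Q).\label{cG}
\end{gather}
Moreover, for every continuous $\ell:[\tlow,\infty)\to\R$ with $|\ell|\le C\K$,
\begin{equation}\label{cflux}
\ell(\pc\teta)\nabla\pc\teta\weakto\ell(\teta)\nabla\teta\quad\text{in }L^1(Q).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{p:est} and (R2b), a subsequence of
$(\uu_\tau,\vv_\tau,\chi_\tau)$ converges in
$C([0,T];W^{1,4}\times L^2\times C(\overline\Omega))$. The limit is uniformly
continuous in time. Hence the piecewise constant interpolants, also when delayed
by one step, converge uniformly to the same limit. Together with
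$\partial_t\uu_\tau=\pc\vv$, \eqref{e4}, and (R2a) for
$H^2\Subset H^1\subset L^2$, this gives \eqref{cu}, \eqref{cchi} and the initial
conditions.

By \eqref{e3},
$\|\pc\teta(\cdot+s)-\pc\teta\|_{L^1(0,T-s;(W^{1,\infty})^*)}\le Cs$. So (R2c)
gives $\pc\teta\to\teta$ in $L^1(0,T;L^2)$. The convergence holds in $L^2(Q)$
because of the bound in $L^{2m+2/3}(Q)$, and in $L^2(\Sigma)$ because
$\|w\|_{L^2(\partial\Omega)}^2\le C\|w\|\|w\|_{H^1}$. This proves \eqref{cteta}.
The stated properties of the limit follow from Lemma \ref{l:exist}, Proposition
\ref{p:est} and weak lower semicontinuity.

If $\pc\teta$ is extended by zero to negative times, then
$\pc\Theta=\min\{\pc\teta(\cdot-\tau),M\}$ a.e. Continuity of translations and
$M\to\infty$ give $\pc\Theta\to\teta$ in $L^2(Q)$. The rest of \eqref{cG}
follows from \eqref{cu} and \eqref{cchi}.

Finally, write
$\ell(\pc\teta)\nabla\pc\teta
=\frac1m\ell(\pc\teta)\pc\teta^{\,1-m}\,\nabla(\pc\teta^{\,m})$.
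The gradient on the right converges weakly in $L^2(Q)$ to $\nabla(\teta^m)$. Its
coefficient converges a.e.\ and is at most $C\pc\teta^{\,\kappa+1-m}$ in
absolute value. By \eqref{e2} and \eqref{flux} the coefficient is bounded in
$L^r(Q)$ for some $r>2$, so it converges strongly in $L^2(Q)$. This proves
\eqref{cflux}.
\end{proof}

If $\mu=1$, then $0\le\chi^k\le\chi^{k-1}$, and so $\chi\ge0$ and $\chi_t\le0$.
For both values of $\mu$, the function $t\mapsto\Phi(\chi(t))$ is bounded and
lower semicontinuous on $[0,T]$.

\begin{proposition}[The flow rule, $\mu\in\{0,1\}$]\label{p:flow}
For every $z\in L^\infty(0,T;W^{1,p})$ with $\mu(z-\chi)\le0$,
\begin{equation}\label{VI}
\Phi(z)-\Phi(\chi)+(\zeta,z-\chi)\ge0\qquad\text{a.e.\ in }(0,T).
\end{equation}
Furthermore, $\partial_t\chi_\tau\to\chi_t$ strongly in $L^2(Q)$, and
\begin{equation}\label{ede}
\Phi(\chi(t))+\int_0^t(\zeta,\chi_t)=\Phi(\chi_0)\qquad\text{for all }t\in[0,T].
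\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the convex inequality.}
It suffices to prove \eqref{VI} integrated over an arbitrary measurable set
$I\subset(0,T)$ on which $\Phi(z)$ is bounded. If $\mu=0$, let $z_\tau=z$. If
$\mu=1$, then $0\le z\le\chi$ on $\Omega\times I$, and we let
\[
z_\tau=\big(z-\|\pc\chi-\chi\|_{L^\infty(Q)}\big)^+,
\]
so that $0\le z_\tau(t)\le\chi^k\le\chi^{k-1}$ for $t\in I\cap I_k$. In both
cases $z_\tau(t)$ is admissible in \eqref{dVI}, $\Phi(z_\tau)\le\Phi(z)$, and
$z_\tau\to z$ uniformly on $\Omega\times I$. Thus
\[
\int_I\Phi(\pc\chi)\le\int_I\big(\Phi(z)+(\pc\zeta,z_\tau-\pc\chi)\big).
\]
We pass to the limit by lower semicontinuity and Fatou's lemma on the left, and
by \eqref{cchi} and \eqref{cG} on the right.

\head{Step 2: the lower energy estimate.}
Fix $0<s<t\le T$. For $r\in(0,t)$ take $z(r)=\chi(\min\{r+s,t\})$, and take
$z=\chi$ at later times. This is admissible in \eqref{VI}, because $\chi$ is
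nonincreasing in time when $\mu=1$. Integrating over $(0,t)$ and dividing by
$s$, we obtain
\[
\Phi(\chi(t))+\int_0^t\Big(\zeta,\frac{z-\chi}{s}\Big)\dd r
\ge\frac1s\int_0^s\Phi(\chi(r))\dd r .
\]
As $s\downarrow0$, the difference quotient tends to $\chi_t$ in $L^2(0,t;L^2)$.
By lower semicontinuity of $\Phi(\chi(\cdot))$ at $0$,
\begin{equation}\label{lower}
\Phi(\chi(t))+\int_0^t(\zeta,\chi_t)\ge\Phi(\chi_0).
\end{equation}

\head{Step 3: the upper energy estimate.}
Take $z=\chi^{k-1}$ in \eqref{dVI} and sum over $k$:
\[
\int_0^{\tb}\|\partial_t\chi_\tau\|^2
\le\Phi(\chi_0)-\Phi(\pc\chi(t))-\int_0^{\tb}(\pc G,\partial_t\chi_\tau).
\]
By \eqref{cchi}, \eqref{cG}, lower semicontinuity, and finally \eqref{lower},
\[
\int_0^t\|\chi_t\|^2\le\limsup_{\tau\downarrow0}\int_0^t\|\partial_t\chi_\tau\|^2
\le\Phi(\chi_0)-\Phi(\chi(t))-\int_0^t(G,\chi_t)\le\int_0^t\|\chi_t\|^2 .
\]
Equality holds throughout. This is \eqref{ede}, and for $t=T$ it turns the weak
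convergence of $\partial_t\chi_\tau$ into strong convergence.
\end{proof}

Both rates now converge strongly, and therefore
\begin{equation}\label{cS}
\pc S\to S\qquad\text{in }L^1(Q).
\end{equation}
By the chain rule for $\io\widehat\gamma(\chi)$, identity \eqref{ede} says that
\eqref{edi} is an equality for all $0\le s\le t\le T$, for both values of $\mu$.

\begin{proof}[\bf Proof of Theorem \ref{t:irr}]
We verify the remaining conditions one at a time. Only the last of them uses
$\mu=1$.

\head{The momentum equation.}
By Lemma \ref{l:comp}, \eqref{dmom} passes to the limit in the sense of
distributions. All terms of \eqref{mom} belong to $L^2(Q)$, by \eqref{reg} and
\eqref{product}, so the equation holds a.e.

\head{The heat equation.}
Test \eqref{dheat} by $\min\{(\teta^k-n)^+,1\}$, $n\in\mathbb N$. The function
$r\mapsto\min\{(r-n)^+,1\}$ has a convex primitive lying between $(r-n-1)^+$ and
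$(r-n)^+$. Summation over $k$ thus gives
\[
\max_k\io(\teta^k-n-1)^+\le\io(\teta_0-n)^+
+\iint_{Q\cap\{\pc\teta>n\}}|\pc S|+\iint_{\Sigma\cap\{\pc\teta>n\}}\pc h .
\]
The last two domains of integration have measure at most $C/n^2$, and the
sequences $\pc S$ and $\pc h$ converge in $L^1$. So the right-hand side tends to
zero as $n\to\infty$, uniformly in $\tau$. By the Dunford--Pettis theorem, all
the functions $\pc\teta(t)$ lie in one weakly compact subset of $L^1$.

Now sum \eqref{dheat} with a fixed $\varphi\in W^{1,\infty}$. By \eqref{cflux}
with $\ell=\K$ and by \eqref{cS}, for every $t\in[0,T]$,
\begin{equation}\label{intheat}
\lim_{\tau\downarrow0}\io\pc\teta(t)\varphi=\io\teta_0\varphi
+\int_0^t\!\!\io\big(S\varphi-\K(\teta)\nabla\teta\cdot\nabla\varphi\big)
+\int_0^t\!\!\ib h\varphi .
\end{equation}
Hence $\pc\teta(t)$ converges weakly in $L^1$ for every $t$, and the limit is
weakly continuous in $t$. By \eqref{cteta} this limit is a representative of
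$\teta$, which we adopt. Since $S$, $\K(\teta)\nabla\teta$ and $h$ are
integrable, \eqref{intheat} gives \eqref{regplus} and \eqref{weakheat}.

\head{The total energy equality.}
By \eqref{reg}, both $b(\chi)$ and $e(\uu)$ belong to $H^1(0,T;L^2)$. Testing
\eqref{mom} by $\uu_t$ therefore yields, for all $s\le t$,
\[
\Big[\tfrac12\|\uu_t\|^2+\io b(\chi)e(\uu)\Big]_s^t
+\int_s^t\!\!\io a(\chi)\vism\eps(\uu_t):\eps(\uu_t)
=\int_s^t\!\!\io\big(b'(\chi)e(\uu)\chi_t+\rho\teta\dive\uu_t+\ff\cdot\uu_t\big).
\]
Add the equality in \eqref{edi}, and \eqref{weakheat} with $\varphi=1$
integrated over $(s,t)$. The result is \eqref{total} with equality.

\head{The entropy inequality.}
Let $\eta^k=\log\teta^k+\chi^k$. The logarithm is Lipschitz on $[\tlow,\infty)$,
so $\pc\eta\to\eta$ in $L^1(Q)$. Since $\eta^0\to\eta(0)$ in $L^1$ and
translations are continuous, also $\eta_\tau\to\eta$ in $L^1(Q)$. Along a
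subsequence, $\eta_\tau(t)\to\eta(t)$ in $L^1$ for all $t$ in a set
$\mathcal T\subset[0,T]$ of full measure which contains $0$.

First let $0\le\varphi\in C^1(\overline Q)$. At each time in $I_k$, test
\eqref{dheat} by $\varphi/\teta^k\in H^1$ and use
$\delta\teta^k/\teta^k\le\delta\log\teta^k$. Integration over $(s,t)$ gives
\begin{align*}
\Big[\io\eta_\tau\varphi\Big]_s^t\ge{}&
\int_s^t\!\!\io\big(\eta_\tau\varphi_t
-\K(\pc\teta)\nabla\log\pc\teta\cdot\nabla\varphi\big)
+\int_s^t\!\!\ib\frac{\pc h\varphi}{\pc\teta}\\
&+\int_s^t\!\!\io\Big(\K(\pc\teta)|\nabla\log\pc\teta|^2
+\frac{\pc S}{\pc\teta}+\partial_t\chi_\tau\Big)\varphi .
\end{align*}
Let $s,t\in\mathcal T$. The term with $\nabla\varphi$ converges by \eqref{cflux}
with $\ell(r)=\K(r)/r$. For the quadratic term, use \eqref{cflux} with
$\ell(r)=\sqrt{\K(r)}/r$ and the weak lower semicontinuity on $L^1(Q)$ of the
convex functional $Z\mapsto\int_s^t\!\io|Z|^2\varphi$. The terms with $\pc S$
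and $\pc h$ converge because $1/\pc\teta\to1/\teta$ boundedly and a.e., in $Q$
and on $\Sigma$. Since $S/\teta+\chi_t=(g+R)/\teta-\rho\dive\uu_t$, we obtain
\eqref{entropy}.

Next, every term of \eqref{entropy} is continuous with respect to $\varphi$ in
$X=C([0,T];W^{1,q})\cap H^1(0,T;L^{6/5})$. Indeed, $X\subset C(\overline Q)$ and
$\eta\in L^2(0,T;L^6)$. With $y=\teta^m\in L^2(0,T;H^1)$ and
$H^1\subset L^{2q/(q-2)}$, we also have
\[
\K(\teta)|\nabla\log\teta|^2\le C|\nabla y|^2\in L^1(Q),\qquad
\K(\teta)|\nabla\log\teta|\le Cy|\nabla y|\in L^1(0,T;L^{q/(q-1)}).
\]
The space $C^1(\overline Q)$ is dense in $X$: reflect and mollify in time, then
approximate by polynomials in $t$ with coefficients in
$C^\infty(\overline\Omega)$. Convergence in $X$ is uniform, so nonnegativity of
the approximants is restored by adding small constants. Hence \eqref{entropy}
holds for all $0\le\varphi\in X$.

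\head{The one-sided inequality, $\mu=1$.}
Let $\psi\in W^{1,p}$, $\psi\le0$, and take $z=(\chi+\psi/n)^+\le\chi$ in
\eqref{VI}. Since $|\nabla z|\le|\nabla\chi+\nabla\psi/n|$, we get, a.e.\ in
$(0,T)$ and for all $n\in\mathbb N$,
\[
\frac np\io\Big(\Big|\nabla\chi+\frac{\nabla\psi}n\Big|^p-|\nabla\chi|^p\Big)
+\io\zeta\max\{\psi,-n\chi\}\ge0 .
\]
Letting $n\to\infty$, dominated convergence gives
\begin{equation}\label{kato}
\langle A_p\chi,\psi\rangle+\io\mathbf 1_{\{\chi>0\}}\,\zeta\,\psi\ge0 .
\end{equation}
By separability, the exceptional set of times can be chosen independently of
$\psi$. Define $\xi\in L^2(Q)$ by \eqref{xiformula}. As $\chi_t=0$ a.e.\ on
$\{\chi=0\}$,
\[
\mathbf 1_{\{\chi>0\}}\,\zeta=\chi_t+G-\mathbf 1_{\{\chi=0\}}G\ge\chi_t+G+\xi .
\]
Since $\psi\le0$, \eqref{kato} implies \eqref{onesided}. Finally, \eqref{xi}
holds because $\xi\le0$ and $\xi\chi=0$.
\end{proof}

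\begin{proof}[\bf Proof of Theorem \ref{t:rev}]
The first four parts of the preceding proof apply unchanged. It remains to prove
\eqref{pointwise} and the regularity of $\chi$. Use \eqref{VI} for a countable
set of time-independent $z$ such that the pairs $(z,\Phi(z))$ are dense in the
graph of $\Phi$ in $L^2\times\R$. It follows that, for a.a.\ $t$, the function
$\chi(t)$ minimizes $\Phi+(\zeta(t),\cdot)$ on $L^2$. We fix such a $t$, omit it
from the notation, and split $\partial\Phi$ by the usual Yosida argument
\cite[Chapter II]{Bre}.

For $s>0$ let $j_s=(\mathrm{Id}+s\beta)^{-1}$, which is $1$-Lipschitz, and
$\beta_s=(\mathrm{Id}-j_s)/s$. Recall that $\beta_s(r)\in\beta(j_s(r))$, and
that $\beta_s$ is the derivative of the convex function
$\widehat\beta_s=\widehat\beta\circ j_s+\frac s2\beta_s^2\le\widehat\beta$. Let
$z_s$ minimize
\[
F_s(z)=\io\Big(\frac1p|\nabla z|^p+\widehat\beta_s(z)\Big)+(\zeta,z)
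+\frac12\|z-\chi\|^2
\]
on $W^{1,p}$, and put $\xi_s=\beta_s(z_s)$. Then $A_pz_s=\chi-z_s-\zeta-\xi_s$,
and
\[
\Phi(\chi)+(\zeta,\chi)\ge F_s(z_s)\ge\Phi(j_s(z_s))+(\zeta,j_s(z_s))
+\frac s2\|\xi_s\|^2+s(\zeta,\xi_s)+\frac12\|z_s-\chi\|^2 .
\]
The minimality of $\chi$ now gives
$s\|\xi_s+\zeta\|^2+\|z_s-\chi\|^2\le s\|\zeta\|^2$. Hence, along a sequence
$s\downarrow0$, we have $z_s\to\chi$, $j_s(z_s)\to\chi$ and $\xi_s\weakto\xi$ in
$L^2$. The realizations of $A_p$ and $\beta$ in $L^2$ are subdifferentials, so
their graphs are strongly--weakly closed. We conclude that
\[
\xi\in\beta(\chi),\qquad A_p\chi=-\zeta-\xi,\qquad\|A_p\chi\|\le\|\zeta\| .
\]
The map $t\mapsto A_p\chi(t)$ is weakly, hence strongly, measurable in $L^2$.
Since $\zeta\in L^2(Q)$, both $A_p\chi$ and $\xi=-\zeta-A_p\chi$ belong to
$L^2(Q)$. This is \eqref{pointwise}, and (R3) gives
$\chi\in L^2(0,T;W^{1+\sigma,p})$ for $0<\sigma<1/p$.
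\end{proof}

\end{document}
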